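# Polynomial-time construction of maps into simply connected complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a finite simplicial set with a certificate of simple connectivity. In fixed dimension, explicit representatives can be constructed in polynomial time for the elements of the homotopy groups of $Y$ and, in the stable range, for the homotopy classes of equivariant extensions of a map into $Y$. A representative is a simplicial map on an iterated barycentric subdivision, described by polynomially many horn fillings. The proof rests on a form of the relative Hurewicz theorem for chains with binary coefficients. It also gives a polynomial bound in Whitehead's theorem on formal deformations.

## Introduction

Let $X$ and $Y$ be finite simplicial sets, with $Y$ simply connected. In fixed dimension, the homotopy groups of $Y$ can be computed in polynomial time [6]. In the stable range the same holds for the group $[X,Y]$, for the extension problem, and for their equivariant versions [5], [6], [8]. These algorithms represent a homotopy class by a map into a Postnikov stage of $Y$, and they do not produce a map into $Y$ itself. The problem of constructing such maps efficiently was raised in [5] and, for equivariant maps, in [8]. Both cases are listed as open problems in [11]. In this paper we solve them.

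An *elementary expansion* of $Y$ is a push out $Y\cup_{\Lambda^q_i}\Delta^q$, $q\ge1$, along any simplicial map $\Lambda^q_i\to Y$. An *expansion of length* $\ell$ is a succession of $\ell$ such steps. It contains $Y$ as a strong deformation retract. A *compressed map* $X\rightsquigarrow Y$ consists of an expansion $Y'$ of $Y$ and a simplicial map $X\to Y'$. For a compressed $G$-map, the steps come in free $G$-orbits and the map is equivariant.

A *certificate* for $Y$ is an expansion together with a simplicial contraction of its 1-skeleton; see Section 1. When $Y$ is 1-reduced, there is one of length zero.

Throughout, the finite group $G$ is fixed, and so is a bound for all dimensions in the input, including the numbers $n$ and $k$ below.

**Theorem.** *Given a finite simplicial set $Y$ with a certificate, each of the following tasks can be carried out in polynomial time.*

1. *Given $n\ge2$ and an element of $\pi_n(Y)$, construct a compressed map $\partial\Delta^{n+1}\rightsquigarrow Y$ representing it.*
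2. *Let $Y$ be $(k-1)$-connected, $k\ge2$, let $X$ be finite with $\dim X\le 2k-1$, and let $G$ act freely on $X$ and $Y$. Given an invariant subcomplex $X_0\subseteq X$ and a simplicial $G$-map $f\colon X_0\to Y$, decide whether $f$ extends to a continuous $G$-map on $X$. If it does, construct a compressed $G$-map $X\rightsquigarrow Y$ extending $f$.*
3. *If moreover $\dim X\le 2k-2$, construct such an extension in any prescribed equivariant homotopy class relative to $X_0$.*

In (1) and (3) the classes form a finitely generated abelian group, which the algorithms of [6] and [8] decompose into cyclic groups. A class is prescribed by its coordinates, written in binary. The range in (2) cannot be enlarged, since the extension problem is undecidable for $\dim X=2k$ [7].

A compressed map is a short description of an ordinary simplicial map on a subdivision.

**Corollary.** *In each case one obtains a polynomially bounded number $m$ and a simplicial representative $F\colon \mathrm{Sd}^mX\to Y$ whose value on any given simplex can be computed in polynomial time. The complete table of $F$ can be written down in singly exponential time. In (2) and (3), $F$ is equivariant, and on $\mathrm{Sd}^mX_0$ it is the composite of the last vertex map with $f$.*

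The closest earlier result is due to Filakovský, Franek, Wagner and Zhechev [11]. Using Berger's effective Hurewicz theorem [2], [3], they construct simplicial representatives of generators of $\pi_n(Y)$ in exponential time. They also show that the triangulated sphere may need exponentially many simplices, so a polynomial bound requires a compressed output. Romero and Sergeraert [16] represent elements of homotopy groups by maps into a Kan completion of $Y$. Our expansions are finite parts of such a completion, and the point is that a part of polynomial size suffices.

A chain with binary coefficients stands for exponentially many simplices, and one cannot afford to assemble them into a homotopy. Our proof breaks a homological identity into polynomially many relations, each with a bounded number of terms, and introduces a new simplex for every intermediate sum. This imitates the extension rule of propositional proof theory [10]. After each inference, the classical Hurewicz theorem, applied to a complex of bounded size, brings the justification of the relation back to a fixed size. The costs of successive inferences therefore add. Section 4 applies the same method to simple homotopy theory.

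## 1. Expansions and loop contractions

*Bounded* will mean bounded by a constant depending only on $G$ and the bound for the dimensions. All steps of our expansions have bounded dimension. We write $Z^{(n)}$ for the $n$-skeleton of $Z$, and we suppress geometric realization from the notation. Chains are normalized and have integer coefficients written in binary. Systems of linear equations over $\mathbb Z$ can be solved in polynomial time [14].

An elementary expansion adds two non-degenerate simplices, the *filler* and its *free face*. Expansions can be pushed out along any simplicial map. Hence compressed maps can be composed, and their lengths add.

Put
$$J^n=\Delta^n\times1\ \cup\ \partial\Delta^n\times\Delta^1 .$$
The usual decomposition of the prism exhibits $\Delta^n\times\Delta^1$ as an expansion of $J^n$ by $n+1$ steps with $q=n+1$. The same holds with the two ends interchanged. We call the resulting extension of a map defined on $J^n$ *filling the prism*.

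A *loop contraction* $\gamma$ of $Z$ consists of:

- a base vertex $*$;
- for every vertex $v$, an edge $\gamma v$ from $v$ to $*$, with $\gamma *=s_0*$;
- for every non-degenerate edge $e$ from $v$ to $w$, a 2-simplex $\gamma e$ with faces $d_2=e$, $d_1=\gamma v$, $d_0=\gamma w$.

Thus $\gamma$ maps the cone $CZ^{(1)}=Z^{(1)}*\Delta^0$ to $Z$. It is a contraction in the sense of [4, Section 2], defined on the 1-skeleton only. A *certificate* for $Z$ is an expansion of $Z$ equipped with a loop contraction. Steps with $q>3$ can be omitted from it, and we shall omit them.

**Lemma 1.1.** *A loop contraction of $Z$ extends over an elementary expansion of $Z$ after at most one further step, which has $q\le3$.*

*Proof.* A step with $q\ge3$ adds no vertex or edge.

If $q=2$, the filler and the cones on the two old edges form a horn in $C\Delta^2=\Delta^3$. Fill it, and take the free face as the cone on the new edge.

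If $q=1$, let $e$ be the new edge and $v$ the new vertex. Then $e$ and the cone on its old vertex form a horn in $\Delta^2$. Take the filler as $\gamma e$ and the free face as $\gamma v$, and put $\gamma(\gamma v)=s_1\gamma v$. $\square$

Consequently, if $Z_1$ is an expansion of $Z$ of length $\ell$, a certificate of length $c$ for either of the two yields one of length at most $c+\ell$ for the other.

The customary evidence of simple connectivity is a spanning tree together with a triangulated disc for the loop of each remaining edge. This gives a certificate of linear length: cone off the tree edge by edge, and then cone off each disc, following a collapse of the disc onto the part of its boundary that runs in the tree.

An *expansion of a pair* $(B,A)$ is a succession of steps of two kinds. An *$A$-step* has its horn in $A$ and is attached to both members. A *$B$-step* is attached to $B$ only.

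**Lemma 1.2.** *Let $(S,S_0)$ and $(V,V_0)$ be finite pairs, let $U\subseteq V$, and let $h\colon(V,V_0)\to(S,S_0)$ be a continuous map which is simplicial on $U$. There is an expansion $(S',S_0')$, with steps $q\le\dim V+1$, in which $h$ is homotopic relative to $U$ to a simplicial map of pairs.*

*Proof.* By repeatedly filling all horns, embed $S_0$ in a Kan complex $S_0^\infty$, and then $S\cup S_0^\infty$ in a Kan complex $S^\infty$. A continuous map into a Kan complex which is simplicial on a subcomplex is homotopic, relative to that subcomplex, to a simplicial map. Apply this to $V_0\to S_0^\infty$ relative to $U\cap V_0$, extend the homotopy over $V$ relative to $U$, and apply it again to $V\to S^\infty$ relative to $U\cup V_0$.

The image lies in a finite expansion. Steps with $q>\dim V+1$ contribute nothing to this image or to the horns of the remaining steps, so they can be dropped. This does not change the homotopy type. $\square$

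We shall use Lemma 1.2 only when $S$ and $V$ have bounded size. There are then finitely many isomorphism types of data. For each type we choose $h$ and a solution once and for all, and this finite table is part of the algorithm. Given a simplicial map $(S,S_0)\to(B,A)$, we push out the chosen expansion. The result is an expansion of $(B,A)$ of bounded length and a simplicial map from $(V,V_0)$ into it. We call this a *local construction*.

When $A$ and $B$ carry loop contractions, we always restore both by Lemma 1.1. This multiplies lengths by at most four.

The next proposition reduces the Corollary to the Theorem. For an $n$-simplex $x$ of $Z$ and a non-degenerate $n$-simplex $u$ of $\mathrm{Sd}\,\Delta^n$, write $x\cdot u=\mathrm{Sd}(x)(u)$. The simplices $x\cdot u_1\cdots u_m$ generate $\mathrm{Sd}^mZ$. We specify a simplex of $\mathrm{Sd}^mZ$ by such a word and a simplicial operator.

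**Proposition 1.3.** *There is a bounded $c$ with the following property. A compressed map $g\colon X\rightsquigarrow Y$ of length $\ell$ determines a simplicial map $F\colon\mathrm{Sd}^{c\ell}X\to Y$ which can be evaluated in polynomial time and is homotopic to $g\circ\lambda$, where $\lambda$ is the iterated last vertex map. If $g(X_0)\subseteq Y$, the homotopy is relative to $\mathrm{Sd}^{c\ell}X_0$. The same holds equivariantly.*

*Proof.* The simplicial set $\mathrm{Ex}^\infty\Lambda^q_i$ is a Kan complex [13]. Hence, for a bounded $c$, there are maps $\mathrm{Sd}^c\Delta^q\to\Lambda^q_i$ equal to $\lambda$ on $\mathrm{Sd}^c\Lambda^q_i$.

Let $Y=Y_0\subseteq\dots\subseteq Y_\ell$ be the expansion. Since $\mathrm{Sd}$ preserves push outs, we obtain maps $r_j\colon\mathrm{Sd}^cY_j\to Y_{j-1}$ equal to $\lambda$ on $\mathrm{Sd}^cY_{j-1}$. The latter is a deformation retract of $\mathrm{Sd}^cY_j$, so $r_j$ is homotopic to $\lambda$ in $Y_j$ relative to it. Put
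$$F=r_1\circ\mathrm{Sd}^c(r_2)\circ\dots\circ\mathrm{Sd}^{c(\ell-1)}(r_\ell)\circ\mathrm{Sd}^{c\ell}(g).$$

To evaluate $F$ on $x\cdot u_1\cdots u_{c\ell}$, start with $y_\ell=g(x)$. Obtain $y_{j-1}$ by appending the next $c$ letters to $y_j$ and applying $r_j$. The value is $y_0$, and each $r_j$ is a table of polynomial size.

In the equivariant case, treat an orbit of steps as one step. $\square$

## 2. The Hurewicz theorem with binary coefficients

We call a pair $(B,A)$, depending on the input, *admissible* if:

- $A$ is finite and $B$ has a finite 1-skeleton;
- faces, degeneracies, equality and membership in $A$ are computable in polynomial time on the codes of the simplices of $B$;
- certificates for $A$ and $B$ are given;
- for any boundary $z\in C_n(B,A)$, a chain $c$ with $\partial c=z$ can be found in polynomial time.

A finite pair with certificates is admissible.

Admissibility passes to expansions, whose descriptions then count as part of the input. For the last condition, undo the steps in reverse order. An $A$-step does not change the relative chain complex. Consider a $B$-step with filler $\sigma$ and free face $\tau$. A cycle does not involve $\sigma$, and subtracting a multiple of $\partial\sigma$ removes $\tau$ from it. The result is a boundary in the smaller pair if the original cycle was one in the larger. The sum of the absolute values of the coefficients grows by a factor of at most $n+2$ per step, so their binary length stays polynomial.

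After an initial expansion we may therefore assume that $A$ and $B$ carry loop contractions. We keep the notation $(B,A)$ for the current expansion.

Fix $n\ge2$. A *relative simplex* is an $n$-simplex of $B$ whose faces lie in $A$. A *relator* is an $(n+1)$-simplex whose faces are relative simplices. A *short sum* is an expression
$$\rho=\varepsilon_1x_1+\dots+\varepsilon_mx_m,\qquad \varepsilon_i=\pm1,\quad m\le n+3,$$
in relative simplices, with repetitions allowed. A *witness* for $\rho$ is a finite set of relators such that, in $C_n(B,A)$, $\rho$ is an integer combination of their boundaries. A witness remains one in every expansion.

For each sequence of signs as above, choose an oriented triangulated $(n+1)$-ball $V$ with pairwise disjoint $n$-simplices $D_1,\dots,D_m$ in its boundary. Order the vertices so that $D_i$ occurs in $\partial[V]$ with the sign $\varepsilon_i$. Let $V_0$ be the union of $V^{(n-1)}$ and the other $n$-simplices of $\partial V$. Let $w$ be the largest number of $(n+1)$-simplices in these finitely many balls.

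A simplicial map $(V,V_0)\to(B,A)$ sending $D_i$ to $x_i$ provides a witness for $\rho$ with at most $w$ elements. We say that $\rho$ is *established* when we hold a witness with at most $w$ elements. We write $\rho\sim\rho'$ when $\rho-\rho'$ is established.

**Lemma 2.1.** *Each of the following takes one local construction.*

(a) *To establish a short sum for which a witness of bounded size is given.*

(b) *Given a short sum $\rho$ with at most $n+2$ terms, to produce a relative simplex $x$ with $x\sim\rho$.*

*Proof.* (a) Let $T\subseteq B$ be generated by the terms and the witness. Then $T^{(n-1)}\subseteq A$. Attach an abstract cone to the 1-skeleton:
$$S=T\cup CT^{(1)},\qquad S_0=(T\cap A)\cup CT^{(1)}. \tag{2.1}$$
The loop contraction of $A$ gives a map $(S,S_0)\to(B,A)$. The complex $S_0$ is simply connected, and $S$ arises from it by attaching cells of dimensions $n$ and $n+1$. By the relative Hurewicz theorem,
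$$\pi_n(S,S_0)\cong H_n(S,S_0).$$
Since $C_*(S,S_0)$ is a subcomplex of $C_*(B,A)$ containing the witness, $\rho$ vanishes in this group.

Map $D_i$ to $S$ by $x_i$. Choose a disc $D\subset\partial V$ containing all the $D_i$ in its interior. The complement in $D$ of their interiors retracts onto the union of their boundaries and a tree of connecting arcs. Sending the arcs into $S_0$, we obtain a map $(D,\partial D)\to(S,S_0)$ with homology class $\rho$. It is therefore homotopic, relative to $\partial D$, to a map into $S_0$.

This homotopy defines a map $V\to S$ which sends all of $\partial V$ outside the $D_i$ into $S_0$. As $(S,S_0)$ is $(n-1)$-connected, we can deform it relative to $\partial V$ so that it sends $V^{(n-1)}$ into $S_0$ as well. Now apply Lemma 1.2 with $U=\bigcup D_i$.

(b) Form (2.1) from the terms of $\rho$. Use the ball with one further simplex $D_m$, of sign $-1$. On $D_m$ choose a continuous map of pairs representing the class of $\rho$ in $\pi_n(S,S_0)$. Continue as in (a), leaving $D_m$ out of $U$, and let $x$ be the image of $D_m$. $\square$

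The number $w$ does not depend on the size of the witness given in (a). We may therefore use the following rule as often as we like.

> (R) A short sum which, in $C_n(B,A)$, is an integer combination of a bounded number of established sums can be established by one local construction.

**Lemma 2.2.** *Given a short sum $\rho$, relators $t_j$, and integers $a_j$ in binary with $\rho=\sum a_j\partial t_j$ in $C_n(B,A)$, one can establish $\rho$ in polynomial time.*

*Proof.* Let $x_1,\dots,x_r$ be the distinct non-degenerate simplices outside $A$ which occur in $\rho$ or as faces of the $t_j$. Identify their span in $C_n(B,A)$ with $\mathbb Z^r$. Let $o$ be a degenerate $n$-simplex of $A$. Each auxiliary simplex below is created by Lemma 2.1(b) when first needed, and is reused afterwards.

*Multiples.* For $x=x_i$ and $a\in\mathbb Z$, define $x\langle a\rangle$ by $x\langle0\rangle=o$, by $x\langle-1\rangle\sim-x$, and otherwise by the recursion
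$$x\langle2a+\alpha\rangle\sim x\langle a\rangle+x\langle a\rangle+\alpha x,\qquad\alpha\in\{0,1\}. \tag{2.2}$$
By (R), relation (2.2) can also be established when $2a+\alpha$ is $0$ or $-1$.

We claim that
$$x\langle a\rangle+x\langle b\rangle+\kappa x\sim x\langle a+b+\kappa\rangle,\qquad\kappa\in\{0,1\}, \tag{2.3}$$
can be established at a cost polynomial in the lengths of $a$ and $b$. For $a,b\in\{0,-1\}$ it follows from the definitions by (R). Otherwise write
$$a=2a'+\alpha,\qquad b=2b'+\beta,\qquad\alpha+\beta+\kappa=2\kappa'+\mu,$$
with $\alpha,\beta,\kappa',\mu\in\{0,1\}$. Then $a+b+\kappa=2(a'+b'+\kappa')+\mu$. Hence (2.3) is an integer combination of three instances of (2.2) and the single instance of (2.3) for $(a',b',\kappa')$. The claim follows by induction on the number of digits.

*Vectors.* For $v\in\mathbb Z^r$, define
$$\langle v\rangle_0=o,\qquad\langle v\rangle_i\sim\langle v\rangle_{i-1}+x_i\langle v_i\rangle,\qquad\langle v\rangle=\langle v\rangle_r .$$
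Induction on the index, using (2.3) and (R), establishes at polynomial cost
$$\langle u\rangle+\langle v\rangle\sim\langle u+v\rangle,\qquad\langle e_i\rangle\sim x_i, \tag{2.4}$$
where $e_i$ is the $i$-th basis vector. In particular $\langle0\rangle\sim0$ and $\langle-v\rangle\sim-\langle v\rangle$.

*Conclusion.* Let $\sigma$ be $\rho$ or one of the short sums $\partial t_j$, and let $v\in\mathbb Z^r$ be its value. Then $\sigma-\langle v\rangle$ is a combination of a bounded number of relations (2.4).

The sum $\partial t_j$ is established by the witness $\{t_j\}$, so (R) gives $\langle\partial t_j\rangle\sim0$. By (2.4), repeated doubling, addition and negation give $\langle\sum a_j\partial t_j\rangle\sim0$. One more use of (R) establishes $\rho$.

We have used polynomially many vectors, all with entries of polynomial length. Hence we have made polynomially many local constructions. $\square$

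For any $n\ge0$, a *compression problem of dimension $n$* is a simplicial map $J^n\to B$ sending $\partial\Delta^n\times0$ into $A$. A *solution* is a further expansion and an extension over the prism which sends $\Delta^n\times0$ into $A$.

**Lemma 2.3.** *Suppose that compression problems of dimension less than $n$ can be solved in polynomial time. Let $R\subseteq T$ be finite simplicial sets, and let $u\colon T\to B$ send $R^{(n-1)}$ into $A$. In polynomial time one can construct an expansion and a simplicial homotopy, constant on $R$, between $u$ and a map $g$ with $g(T^{(n-1)})\subseteq A$.*

*Proof.* Put $u$ on $T\times1$ and proceed by skeleta. Over a non-degenerate $j$-simplex outside $R$, the part already constructed is a map on $J^j$. If $j<n$, this is a compression problem, which we solve. If $j\ge n$, we fill the prism.

All problems belonging to one value of $j$ are solved *independently*, starting from the same expansion, and the resulting expansions are then united. So each value of $j$ takes time polynomial in the size reached before it. There is a bounded number of such values. $\square$

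**Proposition 2.4.** *Let $(B,A)$ be admissible, with $H_i(B,A)=0$ for $i<n$. In any given expansion, the following can be done in polynomial time.*

(a) *If $n\ge2$, establish any short sum which is a boundary.*

(b) *If also $H_n(B,A)=0$, solve any compression problem of dimension $n$.*

*Proof.* We use induction on $n$. Suppose first that $n\le1$. Let $S_0$ be the cone on $\partial\Delta^n\times0$, which is a point for $n=0$, and let $S$ be the cone on the graph $J^n\cup S_0$. The problem and the two loop contractions give a map $(S,S_0)\to(B,A)$. Both $S$ and $S_0$ are contractible, so a continuous solution exists in $(S,S_0)$. One local construction then solves the problem.

Now let $n\ge2$.

(a) Find $c$ with $\partial c=\rho$. Let $T\subseteq B$ be generated by the simplices of $c$ and the terms of $\rho$. Let $R$ be generated by $T\cap A$ and the terms of $\rho$. By induction, Lemma 2.3 applies to the inclusion of $T$. The resulting map $g$ is the identity on $R$, so $\rho=\partial g(c)$ in $C_n(B,A)$. Every simplex of $g(c)$ is a relator. Apply Lemma 2.2.

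(b) Fill the prism by $B$-steps. Its bottom $z$ is a relative simplex, hence a relative cycle, hence a boundary. Establish $z$ by (a), and form the pair (2.1) from $z$ and its witness.

Let $S^+$ be obtained by attaching the bottom of a prism to $S$ along $z$. It has bounded size, and $(S^+,S_0)$ maps to $(B,A)$. In $S$, the simplex $z$ is homotopic relative to its boundary to a map into $S_0$. Appending this homotopy to the prism gives a continuous solution of the problem $J^n\to S^+$. One local construction makes it simplicial. $\square$

For use in Section 4, note that solving a problem of dimension $n$ involves only steps with
$$q\le\max(n+2,3). \tag{2.5}$$
Indeed, the local constructions have $\dim V\le n+1$, prisms are filled over simplices of dimension at most $n+1$, and loop contractions require only $q\le3$.

## 3. The proof of the Theorem

We use the notion of a simplicial set $P$ with *polynomial-time homology* from [6]. All we need is the following. The simplicial operators of $P$ are computable in polynomial time. There is a chain complex $E$ of finitely generated free groups whose matrices are computable in polynomial time in each fixed degree. Finally, there are polynomial-time chain maps $\alpha\colon C_*P\to E$ and $\beta\colon E\to C_*P$, and a polynomial-time homotopy $\eta$, with
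$$1-\beta\alpha=\partial\eta+\eta\partial. \tag{3.1}$$

**Proposition 3.1.** *Let $\varphi\colon Y\to P$ be a simplicial $G$-map, where $Y$ is finite, $P$ has polynomial-time homology, a polynomial-time action and a finite 1-skeleton, and both have certificates. Let $X$ be a finite free $G$-simplicial set, and suppose that the relative homology of $\varphi$ vanishes in degrees at most $\dim X$.*

*Given simplicial $G$-maps $f\colon X_0\to Y$ and $g\colon X\to P$ with $g|X_0=\varphi f$, one can construct in polynomial time a compressed $G$-map $X\rightsquigarrow Y$ which extends $f$ and whose composite with $\varphi$ is $G$-homotopic to $g$ relative to $X_0$.*

*Proof.* Let $B$ be the mapping cylinder, with $Y\times1$ attached to $P$, and let $A=Y\times0$. Filling prisms exhibits $B$ as an expansion of $P$, so $B$ has a certificate. The projection to $P$ and the prism operator carry the data (3.1) over to $B$.

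Let $z\in C_nB$ represent a relative boundary. Then the finite linear system
$$\partial a=\partial z,\qquad\partial e=\alpha(z-a),\qquad a\in C_nA,\quad e\in E_{n+1},$$
has a solution. For any solution, $z-a=\partial(\beta e+\eta(z-a))$. Hence $(B,A)$ is admissible.

The maps $f\times\mathrm{Id}$ and $g$ define a $G$-map $X_0\times\Delta^1\cup X\times1\to B$. We extend it by skeleta. Suppose it is defined over $X_0\cup X^{(j-1)}$, with values in a $G$-expansion $(B',A')$ and with its bottom in $A'$.

Choose one non-degenerate $j$-simplex in each orbit outside $X_0$, and solve the corresponding compression problems independently by Proposition 2.4. This gives a non-equivariant expansion $(B'',A'')$ of $(B',A')$. Pass to
$$B'\cup_{G\times B'}(G\times B''),\qquad A'\cup_{G\times A'}(G\times A''),$$
which replaces every new step by a free orbit of steps. As $G$ acts freely on $X$, the solutions extend equivariantly over the $j$-skeleton.

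After a bounded number of rounds, the bottom of the homotopy is the required compressed map. Retracting the expansion onto $(B,A)$ and projecting to $P$ gives the required homotopy. $\square$

The maps $g$ are supplied by the following published results. For trivial $G$, part (a) is [6, Theorem 4.1]. The general case and part (b) are what the algorithm of [8] computes; see Theorem 3.3 there, the proofs of the main theorems in Section 4, and the running time analysis in the last section. The group in (b) was first computed, without group action or subcomplex, in [5].

**3.2.** *Let $Y$ be a finite simply connected simplicial set with a free $G$-action.*

(a) *For fixed $n$, the $n$-th Moore–Postnikov stage $\varphi_n\colon Y\to P_n$ of $Y$ over $EG$ can be constructed in polynomial time, as a $G$-simplicial set with polynomial-time homology. It arises from $EG$ by successive principal bundles whose fibres are the minimal complexes $K(\pi_iY,i)$, $2\le i\le n$. The groups $\pi_iY$ are computed as sums of cyclic groups.*

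(b) *Under the assumptions of part (2) of the Theorem, one can decide in polynomial time whether $\varphi_{2k-2}f$ extends equivariantly over $X$, and find a simplicial extension if it does. If $\dim X\le2k-2$, the classes of extensions form an abelian group with this extension as zero. One obtains in polynomial time a cyclic decomposition of this group, and simplicial maps $X\to P_{2k-2}$ representing the generators and their negatives.*

Here $EG$ is the nerve of the category with object set $G$ and exactly one morphism between any two objects. It has an evident loop contraction. The map $P_n\to EG$ is bijective on vertices and edges, and a 2-simplex lifts by taking zero as its fibre coordinate. So $P_n$ has a loop contraction too. The map $\varphi_n$ is $(n+1)$-connected. Hence Proposition 3.1 applies to it whenever $\dim X\le n+1$.

*Proof of (1).* Take $G$ trivial. An element of $\pi_nY$ is an $n$-simplex of the fibre $K(\pi_nY,n)\subseteq P_n$. Map the zeroth face of $\partial\Delta^{n+1}$ to this simplex and the other faces to the base point. Apply Proposition 3.1.

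*Proof of (2).* If $f$ extends, so does $\varphi_{2k-2}f$. Conversely, Proposition 3.1 turns the extension found in 3.2(b) into a compressed extension of $f$.

*Proof of (3).* In this range $\varphi_{2k-2}$ induces a bijection on classes of extensions. Proposition 3.1 gives compressed representatives $o$ of zero and $g_1,\dots,g_s$ of the generators and their negatives. Replacing $Y$ by a $G$-expansion, we may suppose that they are simplicial. It remains to form their combinations with non-negative binary coefficients.

Let $W\subseteq Y^3$ consist of the triples $(a,b,c)$ with $a=b$ or $b=c$. Over the middle factor, the pair $(Y^3,W)$ has homotopy fibre $(Y\times Y,Y\vee Y)$, so it is $(2k-1)$-connected. Therefore the $G$-map given on $W$ by
$$\mu(b,b,c)=c,\qquad\mu(a,b,b)=a$$
extends over the $(2k-1)$-skeleton of $Y^3$. By (2), we obtain a compressed $G$-map $\mu$ on this skeleton, with values in an expansion $Y'$.

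The addition in 3.2(b) is induced by a fibrewise product having $o$ as a two-sided unit. Any triple $(u,o,v)$ of extensions deforms into $W$, relative to $X_0$ and with its middle component fixed. Hence $\mu(u,o,v)$ represents $[u]+[v]$; compare [17].

Put $Z=(X\times Y)^{(2k-1)}$. The formulas
$$(x,y)\mapsto\bigl(x,\mu(y,o(x),y)\bigr),\qquad(x,y)\mapsto\bigl(x,\mu(y,o(x),g_i(x))\bigr) \tag{3.2}$$
define simplicial $G$-maps $Z\to X\times Y'$ which fix the graph of $f$.

The product $X\times Y'$ is built from $X\times Y$ by attaching polynomially many free orbits of products $\Delta^p\times\Delta^q$ along their retracts $\partial\Delta^p\times\Delta^q\cup\Delta^p\times\Lambda^q_j$. One local construction for each orbit therefore extends the identity of $X\times Y$ to a compressed $G$-map $X\times Y'\rightsquigarrow X\times Y$. Compose (3.2) with this map and discard the steps with $q>2k$. We obtain compressed $G$-maps $Z\rightsquigarrow Z$ of polynomial length.

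On classes of maps $(\mathrm{Id},u)\colon X\to Z$, these act by $[u]\mapsto2[u]$ and $[u]\mapsto[u]+[g_i]$. Starting from $(\mathrm{Id},o)$, Horner's scheme reaches the prescribed class after polynomially many compositions, and lengths add under composition. Projecting to $Y$ completes the proof of the Theorem. $\square$

## 4. Formal deformations

A *formal deformation* is a sequence of elementary expansions and their inverses, the elementary collapses. Whitehead proved that homotopy equivalent simply connected finite complexes are related by one [18]. His theorem controls the dimension of the steps but not their number; see the discussion in [1]. We now follow the classical proof by cell trading, as presented in [9], using Section 2 to control the number of steps.

**Theorem 4.1.** *Let $X$ and $Y$ be finite simplicial sets with certificates, and let $f\colon X\to Y$ be a simplicial map inducing an isomorphism in integral homology. A formal deformation from $X$ to $Y$ can be constructed in polynomial time. If $X$ and $Y$ are ordered simplicial complexes, it can be chosen to consist of simplicial complexes.*

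*Proof.* Let $L$ be the mapping cylinder and put $K=X$. Since $L$ is an expansion of $Y$, it suffices to deform $L$ to $K$. Put $D=\max(\dim L,3)$.

*Step 1: trading cells.* Suppose that all non-degenerate simplices of $L$ outside $K$ have dimensions between $n$ and $D$, where $n\le D-2$. For each such $n$-simplex $x$, solve the compression problem given by the constant homotopy of $x$. A further local construction turns the solution into an $(n+1)$-simplex $\tau_x$ with $d_0\tau_x=x$ and all other faces in $K'$. Here $(L',K')$ denotes the union of the expansions, made independently for the various $x$. By (2.5), its steps have $q\le D$.

The simplices $\tau_x$ are distinct and non-degenerate, because $x$ is non-degenerate and occurs exactly once as a face. Thus $K'\cup\bigcup_x\{x,\tau_x\}$ is an expansion of $K'$. No $\tau_x$ is the filler of a step attached to $L$ only, since such a filler has a face outside $L\cup K'$.

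Now adjoin, in their original order, those steps attached to $L$ only which have $q\le n+1$. Their horns lie in the $n$-skeleton, hence in the part already adjoined. We obtain an expansion $K''$ of $K$ inside $L'$ which contains the $n$-skeleton of $L'$. Replace $(L,K)$ by $(L',K'')$.

After a bounded number of such rounds, and with $n=D-1\ge2$, we have
$$B=K\cup\{x_1,\dots,x_r\},\qquad L=B\cup\{y_1,\dots,y_r\}.$$
The $x_i$ are $n$-simplices, and the $y_j$ are attached by maps $s_j\colon\partial\Delta^{n+1}\to B$. Since $H_*(L,K)=0$, the classes of the $s_j$ in $H_n(B,K)=\mathbb Z^r$ are the columns of a unimodular matrix. By adding trivial expansions, we may assume $r\ge3$. The certificate of $K$ gives one for $B$, which has the same 1-skeleton.

*Step 2: column operations.* We use the following observation. If two attaching maps $\partial\Delta^{n+1}\to Z$ are joined by a simplicial homotopy in an expansion $Z'$, then $Z'\cup(\Delta^{n+1}\times\Delta^1)$ is a common expansion of the two complexes they define. Thus one attaching map may be replaced by the other at a cost linear in the length of $Z'$.

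Let $j\ne k$. Let $S$ be the union of the images of $s_j$ and $s_k$, with a cone attached to its 1-skeleton. It is simply connected and maps to $B$ by the loop contraction. A local construction, using $B$-steps, gives a simplicial map $s'_j$ in the class $[s_j]\pm[s_k]\in\pi_n(S)$. Once $y_k$ is attached, $s'_j$ is homotopic to $s_j$, and a second local construction gives a simplicial homotopy. So adding or subtracting one column from another costs a bounded number of steps.

The Hermite normal form algorithm [14], combined with Euclid's algorithm, reduces our matrix to a diagonal matrix with entries $\pm1$. It uses polynomially many elementary matrices $e_{ij}(a)$, with $a$ of polynomial length.

For distinct $i,j,k$ we have $e_{ij}(ab)=[e_{ik}(a),e_{kj}(b)]$. Halving the exponent repeatedly expresses $e_{ij}(2^t)$ as a product of $O(t^2)$ elementary matrices with entry $\pm1$. So each $e_{ij}(a)$ is a product of polynomially many of them. (This is a weak form of the distortion estimate in [15].)

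We thus reach an expansion of $(B,K)$, denoted by the same letters, in which $s_j$ has the class $\pm x_j$.

*Step 3: cancellation.* We have $H_i(B,K)=0$ for $i<n$. By Lemma 2.3 and the observation in Step 2, we may assume that $s_j$ sends the $(n-1)$-skeleton into $K$. The alternating sum of its $n+2$ faces, minus $\pm x_j$, is then a short sum and a boundary. Establish it by Proposition 2.4(a), independently for each $j$, and form the pair $(S,S_0)$ of (2.1).

The image of $[s_j]$ in $\pi_n(S,S_0)$ is $\pm[x_j]$. In particular, the boundary of $x_j$ is null-homotopic in $S_0$. Hence there is a continuous map $s\colon\partial\Delta^{n+1}\to S$ which equals $x_j$ on the face $d_0$ or $d_1$, according to the sign, and sends the complementary horn into $S_0$.

The difference $[s_j]-[s]$ comes from $\pi_n(S_0)$. After altering $s$ inside the horn, we may therefore assume that $s$ is homotopic to $s_j$. Apply Lemma 1.2 to this homotopy. Take $V_0$ to be the horn at the end $s$, and $U$ to be the union of the remaining face there and the whole of the other end.

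Now each $y_j$ has $x_j$ as one face and all its other faces in $K$. Undo the $B$-steps, collapse the pairs $(x_j,y_j)$, and undo the expansions of $K$. This proves the assertion for simplicial sets.

*Step 4: simplicial complexes.* For any simplicial set $Z$, the realization of $\mathrm{Sd}\,Z$ is a regular CW complex [12, Section 4.6]. Let $Q(Z)$ be the order complex of its poset of cells.

The complex $\mathrm{Sd}\,\Delta^q$ collapses onto $\mathrm{Sd}\,\Lambda^q_i$. So an elementary expansion of $Z$ induces a bounded number of elementary expansions of $\mathrm{Sd}\,Z$. Consider one of these, with filler $\sigma$ and free face $\tau$. In the order complex, add first the vertex $\sigma$ and then the vertex $\tau$. The link of $\sigma$ triangulates the image of the horn, which is a deformation retract of the closed cell $\sigma$. The link of $\tau$ is a cone. In both cases we attach a cone $v*T$ to a simplicial complex $M$ along a contractible full subcomplex $T$ of bounded size.

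By [18], there is a simplicial complex $T'$ which collapses both onto $T$ and onto a vertex $p$. We fix one for each of the finitely many $T$, and give it new vertices outside $T$. Since $T$ is full in $M$, we have $T'\cap M=T$. Then
$$M\cup v*T\ \nearrow\ M\cup v*T'\ \searrow\ M\cup T'\cup v*p\ \searrow\ M\cup T'\ \searrow\ M$$
is a formal deformation of bounded length. We thus obtain a deformation of polynomial length from $Q(X)$ to $Q(Y)$.

Finally, if $X$ is a simplicial complex, $Q(X)$ is its second barycentric subdivision, obtained by polynomially many stellar subdivisions. A stellar subdivision at $\sigma$ is a formal deformation of linear length: attach a cone with apex $v$ to the closed star of $\sigma$, and collapse the pairs $(\rho,v*\rho)$, $\rho\supseteq\sigma$, in order of decreasing dimension. The same applies to $Y$. $\square$

**Corollary 4.2.** *For every $d$ there is a constant $C$ with the following property. Let $X$ be a contractible ordered simplicial complex of dimension at most $d$ with $N\ge2$ simplices. Let $c$ be the least length of a certificate for $X$, and let $\delta$ be the least length of a formal deformation of $X$ to a point through simplicial complexes. Then*
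$$c\ \le\ \delta\ \le\ (N+c)^C.$$

*Proof.* The first inequality follows from Lemma 1.1. The second is Theorem 4.1 for the map from $X$ to a point. $\square$

Thus $\delta$ is determined, up to a polynomial, by $N$ and a quantity depending only on the 2-skeleton. For example, an acyclic complex with complete 2-skeleton has $c=0$, and so deforms to a point in polynomially many steps.

**Remark 1.** The certificate cannot be replaced by a mere promise of simple connectivity. Extending the inclusion of $Y^{(1)}$ over its cone is an instance of part (2) of the Theorem, with $k=2$. A recursive bound for the length of a solution, in terms of the size of $Y$ alone, would decide whether a finitely presented group is trivial.

**Remark 2.** Proposition 3.1 involves no stability assumption. Any algorithm which produces simplicial maps into the stages $P_n$ from complexes of dimension at most $n+1$ therefore produces compressed maps into $Y$, at polynomial extra cost.

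## References

[1] B. Benedetti, C. Lai, D. Lofano and F. H. Lutz, *Random simple-homotopy theory*, arXiv:2107.09862.

[2] C. Berger, *Une version effective du théorème de Hurewicz*, Thèse de doctorat, Université de Grenoble, 1991.

[3] C. Berger, *Un groupoïde simplicial comme modèle de l'espace des chemins*, Bull. Soc. Math. France **123** (1995), 1–32.

[4] C. Berger and J. Huebschmann, *Comparison of the geometric bar and W-constructions*, J. Pure Appl. Algebra **131** (1998), 109–123.

[5] M. Čadek, M. Krčál, J. Matoušek, F. Sergeraert, L. Vokřínek and U. Wagner, *Computing all maps into a sphere*, J. ACM **61** (2014), Art. 17.

[6] M. Čadek, M. Krčál, J. Matoušek, L. Vokřínek and U. Wagner, *Polynomial-time computation of homotopy groups and Postnikov systems in fixed dimension*, SIAM J. Comput. **43** (2014), 1728–1780.

[7] M. Čadek, M. Krčál, J. Matoušek, L. Vokřínek and U. Wagner, *Extendability of continuous maps is undecidable*, Discrete Comput. Geom. **51** (2014), 24–66.

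[8] M. Čadek, M. Krčál and L. Vokřínek, *Algorithmic solvability of the lifting-extension problem*, Discrete Comput. Geom. **57** (2017), 915–965.

[9] M. M. Cohen, *A Course in Simple-Homotopy Theory*, Graduate Texts in Mathematics 10, Springer, 1973.

[10] S. A. Cook and R. A. Reckhow, *The relative efficiency of propositional proof systems*, J. Symbolic Logic **44** (1979), 36–50.

[11] M. Filakovský, P. Franek, U. Wagner and S. Zhechev, *Computing simplicial representatives of homotopy group elements*, J. Appl. Comput. Topol. **2** (2018), 177–231.

[12] R. Fritsch and R. A. Piccinini, *Cellular Structures in Topology*, Cambridge University Press, 1990.

[13] D. M. Kan, *On c.s.s. complexes*, Amer. J. Math. **79** (1957), 449–476.

[14] R. Kannan and A. Bachem, *Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix*, SIAM J. Comput. **8** (1979), 499–507.

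[15] A. Lubotzky, S. Mozes and M. S. Raghunathan, *Cyclic subgroups of exponential growth and metrics on discrete groups*, C. R. Acad. Sci. Paris Sér. I **317** (1993), 735–740.

[16] A. Romero and F. Sergeraert, *A Bousfield–Kan algorithm for computing the effective homotopy of a space*, Found. Comput. Math. **17** (2017), 1335–1366.

[17] L. Vokřínek, *Heaps and unpointed stable homotopy theory*, Arch. Math. (Brno) **50** (2014), 323–332.

[18] J. H. C. Whitehead, *Simplicial spaces, nuclei and m-groups*, Proc. London Math. Soc. (2) **45** (1939), 243–327.
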